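# Fractional momentum correlations in double production of $W$ bosons and of $b\bar b$ pairs: high energy limit and lower bound for arbitrary initial distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** QCD evolution correlates the fractional momenta of two partons in the proton. The effect on the double parton cross section has so far been computed from models of the unknown initial two-body distribution. We derive its high energy limit for arbitrary initial correlations, subject to one moment condition, in the leading logarithmic approximation with the complete quark and gluon kernels. The correlation is the sum of a non-negative variance of the initial state and of a positive term $r$, given in closed form by one-body distributions. Non-perturbative correlations therefore cannot cancel $r$, and this lower bound is optimal. At fixed hard scale, for an input with on average $N_g$ gluons and $N_q$ quarks and antiquarks, $r$ tends to $1/(3N_g+\frac43N_q)$, both for equal sign $W$ pairs and for $b\bar bb\bar b$. This is at least one quarter of the correlation obtained from a factorized input. We also give two bounds that hold at every energy.

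## I. Introduction

Double parton collisions give access to the two-body structure of the proton [1]. A clean channel is the production of two $W$ bosons of equal sign [2], now observed at the LHC [3]. The two-body distributions obey an inhomogeneous evolution equation [4], which generates correlations in $x$. Starting from a factorized input, Cattaruzza, Del Fabbro and Treleani [5] found that these correlations raise the $WW$ cross section by up to about 40% at 1 TeV and 20% at 14 TeV. For $b\bar bb\bar b$ they found 10–15% and 5%.

Later calculations have used inputs constrained by sum rules [6], constituent quark models [7] and other correlated ansätze [8]. The transverse structure of the splitting term has been clarified [9,10], and its two-loop corrections have been studied [11]. All these estimates require a model of the input. They leave open how much of the effect of evolution would survive with a different one.

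The closest analytic results are in the double logarithmic approximation. There the splitting term factorizes and is suppressed by the initial multiplicities [12]. Ryskin and Snigirev [13] showed that all terms of the cross section share the same exponential growth, but did not determine their relative weights. Golec-Biernat and Staśto [14] found that the momentum sum rule restores factorization at small $x$ to within a few percent.

The aim of this paper is to compute those weights for arbitrary initial correlations, with an error estimate, and to isolate the part that no input can remove. The main results are Eqs. (14) and (19).

Several ingredients are known. Fluctuations of the parton density are known to affect double scattering [15]. Their positivity alone does not imply an enhancement, because $N$ partons form only $N(N-1)$ ordered pairs; we show that evolution more than compensates this deficit. The Mellin solution of the two-body equation comes from jet calculus, where the factors $4/3$ and $7/4$ met below are familiar multiplicity moments [16]. The variance argument is modelled on the additive martingales of branching and fragmentation processes [17].

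We first define the cross section and the class of initial states. We then bound the evolved distributions, and finally obtain the high energy limit.

## II. Double parton cross section

We write $\xi=(a,x)$ for the species and fractional momentum of a parton. Integrals over $\xi$ include the sum over $a$, and we set $f[w]=\int f\,w$ and $D[w,w']=\iint D\,w\,w'$. As in [5], we use unpolarized color singlet distributions, leading order kernels and a fixed number $n_f$ of flavors.

Let $\Delta$ be conjugate to the transverse distance $b$ between the partons. For two identical hard processes,

$$
\sigma^D=\frac12\int_\Delta\int D(\xi_1,\xi_2;\Delta)\,\hat\sigma(\xi_1,\xi_1')\,\hat\sigma(\xi_2,\xi_2')\,D(\xi_1',\xi_2';-\Delta)\equiv\frac{\sigma_S^2}{2\sigma_{eff}}. \tag{1}
$$

Here $\sigma_S$ is the single inclusive cross section and $\int_\Delta=\int_{|\Delta|<\Delta_m}d^2\Delta/(2\pi)^2$. The fixed cutoff $\Delta_m$ excludes the short distances that overlap with single scattering [10].

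The partonic cross section is a fixed function $\hat\sigma_{aa'}(\eta)=\hat\sigma_{a'a}(\eta)\ge0$, not identically zero, of

$$\eta=xx'e^L,\qquad L=\ln(s/s_0).$$

We assume that it vanishes for $\eta<1$, has bounded variation and is $O(\eta^{-1/2})$. This covers lowest order $b\bar b$ production, and $W$ production with a Breit–Wigner shape above a mass cut $\sqrt{s_0}$. Constant $K$ factors cancel in $\sigma_{eff}$.

At the initial scale $\mu$ the proton is any rotationally invariant ensemble of configurations $\{(\xi_i,b_i)\}$. With $M_\Delta(w)=\sum_iw(\xi_i)e^{i\Delta\cdot b_i}$, the one-body, generalized and two-body distributions are

$$
f_0[w]=\langle M_0(w)\rangle,\qquad H_0(\Delta)[w]=\langle M_\Delta(w)\rangle,
$$
$$
D_0(\Delta)[w,w']=\Big\langle\sum_{i\ne j}w(\xi_i)\,w'(\xi_j)\,e^{i\Delta\cdot(b_i-b_j)}\Big\rangle. \tag{2}
$$

This is the usual probabilistic meaning of parton distributions. They are real and even in $\Delta$, and $|D_0(\Delta)|\le D_0(0)$.

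The factorized input $D_0=H_0H_0$ corresponds to a Poisson ensemble. The input of [5] is of this kind, with $D_0=f_0f_0\,e^{-\sigma_0\Delta^2/8\pi}$ and $\sigma_0=14.5$ mb, apart from a factor $\theta(1-x_1-x_2)$ whose effect was found there to be negligible.

## III. Two-body distribution functions

Let $t(k)=\int_{\mu^2}^{k^2}(\alpha_s/2\pi)\,d\ln k'^2$, and let $T=t(Q)$ correspond to the hard scale. With $\bar z=1-z$, the rates $d\rho_a$ of the branchings $a\to a_1(z)\,a_2(\bar z)$ are

$$
q\to qg:\ C_F\frac{1+z^2}{\bar z}\,dz,\qquad g\to gg:\ C_A\Big(\frac z{\bar z}+\frac{\bar z}z+z\bar z\Big)dz,\qquad g\to q\bar q:\ \frac{z^2+\bar z^2}2\,dz,
$$

the last one for each flavor. Writing $w=w_a(x)$, $w_1=w_{a_1}(zx)$ and $w_2=w_{a_2}(\bar zx)$, define

$$
\mathcal Pw=\int d\rho_a\,(w_1+w_2-w),\qquad \Gamma(w)=\int d\rho_a\,(w_1+w_2-w)^2,
$$
$$
S(w,w')=\int d\rho_a\,(w_1w_2'+w_1'w_2).
$$

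Expanding the square in $\Gamma$ gives

$$
S(w,w)=\Gamma(w)+2w\,\mathcal Pw-\mathcal P(w^2). \tag{3}
$$

DGLAP evolution reads $f_t[w]=f_0[e^{t\mathcal P}w]$, and likewise for $H_t$. The operator $e^{t\mathcal P}$ preserves positivity. With $w^{(t)}=e^{(T-t)\mathcal P}w$, the two-body distribution at the hard scale is [4,9]

$$
D(\Delta)[w,w']=D_0(\Delta)[w^{(0)},w'^{(0)}]+\int_0^Tdt\,p(\Delta,t)\,f_t\big[S(w^{(t)},w'^{(t)})\big]. \tag{4}
$$

The function $p$ is the transverse form factor of a splitting. We allow any real, rotationally invariant $p$ with $|p|\le1=p(0,t)$. The leading logarithmic prescription of [9], for a splitting at scale $k$, is

$$
p=\theta(k-|\Delta|). \tag{5}
$$

Reference [5] uses instead $p=e^{-\sigma_r\Delta^2/8\pi}$, with $2.8\ {\rm mb}\le\sigma_r\le\sigma_0$.

### A. Bounds at finite energy

Separating the terms $i=j$ in $\langle|M_\Delta|^2\rangle$ gives, for real $w$,

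$$
D_0(\Delta)[w,w]=H_0(\Delta)[w]^2-f_0[w^2]+{\rm Var}\,M_\Delta(w). \tag{6}
$$

Since the variance is non-negative, Eq. (4) implies

$$
D(\Delta)[w,w]\ge H_T(\Delta)[w]^2+\mathcal W^T_\Delta[w],
$$
$$
\mathcal W^T_\Delta[w]=\int_0^Tdt\,p\,f_t\big[S(w^{(t)},w^{(t)})\big]-f_0\big[(w^{(0)})^2\big]. \tag{7}
$$

The right-hand side contains only one-body distributions. It has two consequences at any energy.

First, insert $D=H_TH_T+(D-H_TH_T)$ in Eq. (1). The part of $\sigma^D$ linear in the correlation satisfies

$$
\sigma^D_{lin}\ge\int_\Delta\mathcal W^T_\Delta[w_\Delta],\qquad w_\Delta(\xi)=\int\hat\sigma(\xi,\xi')\,H_T(\xi';\Delta). \tag{8}
$$

Second, introduce the cross section of two partons resolved at $t$ and $t'$,

$$K_{tt'}=\big(e^{(T-t)\mathcal P}\otimes e^{(T-t')\mathcal P}\big)\hat\sigma.$$

Suppose, as in [5], that $\Delta_m=\infty$ and that $D_0$ and $p$ are Fourier transforms of non-negative densities in $b$. If $K_{T_1T_1}(\xi,\xi')\ge w(\xi)w(\xi')$ for some $T_1\le T$ and $w\ge0$, then

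$$
\sigma^D\ge\frac12\int_\Delta\Big(\max\big\{0,\;H_{T_1}(\Delta)[w]^2+\mathcal W^{T_1}_\Delta[w]\big\}\Big)^2. \tag{9}
$$

Indeed, all terms of Eq. (1) are non-negative in $b$ space. We may therefore discard the splittings after $T_1$ and replace $K_{T_1T_1}$ by $w\otimes w$. What remains is the integral of a square, and Parseval's identity with Eq. (7) gives Eq. (9).

### B. The correlation in closed form

On functions $c_ax^n$, the operator $\mathcal P$ acts on the vector $c$ as a matrix $A(n)$. With $I(n)=\int_0^1dz\,(1-z^{n+1})/\bar z$, its nonzero entries are

$$
A_{qq}=C_F\Big[\frac32+\frac1{(n+1)(n+2)}-2I(n)\Big],\qquad A_{qg}=C_F\Big[\frac2n-\frac2{n+1}+\frac1{n+2}\Big],
$$
$$
A_{gq}=\frac12\Big[\frac1{n+1}-\frac2{n+2}+\frac2{n+3}\Big],
$$
$$
A_{gg}=2C_A\Big[\frac1{n(n+1)}+\frac1{(n+2)(n+3)}-I(n)\Big]+\frac{11C_A-2n_f}6,
$$

where $q$ is any of the $2n_f$ quarks and antiquarks.

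For $\omega>0$, the Perron–Frobenius theorem gives a simple leading eigenvalue $\gamma(\omega)$ of $A(\omega)$. Its eigenvector $v$ is positive and flavor symmetric, and we normalize it by $v_g=1$. The function $\gamma$ is strictly decreasing, and $\gamma(1)=0$.

As $\omega\to0$ one has $\omega A_{ag}\to2C_a$, where $C_q=C_F$ and $C_g=C_A$, while the other entries of $\omega A$ tend to zero. Hence $\omega\gamma\to2C_A$ and $v_a\to C_a/C_A$. In particular, $v_q$ is bounded above and away from zero on $(0,2]$.

Fix $0<\omega\le1$ and put $u(\xi)=v_ax^\omega$, so that $\mathcal Pu=\gamma u$. Then $S(u,u)=S_ax^{2\omega}$ and $\Gamma(u)=\Gamma_ax^{2\omega}$. In terms of Euler's beta function,

$$
S_q=2C_Fv_q\,[B(\omega+1,\omega)+B(\omega+3,\omega)],
$$
$$
S_g=2C_A[2B(\omega+2,\omega)+B(\omega+2,\omega+2)]+2n_fv_q^2\,B(\omega+3,\omega+1). \tag{10}
$$

Since $2\gamma(\omega)>\gamma(2\omega)$, the matrix

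$$[2\gamma-A(2\omega)]^{-1}=\int_0^\infty dt\,e^{-2\gamma t}e^{tA(2\omega)}$$

exists and has positive entries. Applying it to Eq. (3) with $w=u$ gives

$$
m\equiv[2\gamma-A(2\omega)]^{-1}S=v^2+y,\qquad y=[2\gamma-A(2\omega)]^{-1}\Gamma, \tag{11}
$$

where $v^2$ has components $v_a^2$. For $\omega<1$ we have $z^\omega+\bar z^\omega>1$. Thus $\Gamma_g>0$, and every component of $y$ is strictly positive. Define

$$
R=\frac{f_0[m_ax^{2\omega}]}{f_0[u]^2},\qquad \epsilon=\frac{f_0[u^2]}{f_0[u]^2},\qquad r=R-\epsilon=\frac{f_0[y_ax^{2\omega}]}{f_0[u]^2}. \tag{12}
$$

As shown below, $R$ is the asymptotic weight of the splitting term. By Eq. (6), $\epsilon$ bounds the anticorrelation that the input can carry. Equation (11) shows that $R>\epsilon$ for $\omega<1$.

## IV. Production of equal sign $W$ bosons and of $b\bar b$ pairs at high energy

### A. The limit of the cross section

Define $\omega$ and $\Lambda$ by

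$$L+2T\gamma'(\omega)=0,\qquad \Lambda=T/\omega.$$

We consider $T\ge T_0>0$ and $L\ge2T|\gamma'(1)|$. The proof below shows that $\gamma''>0$, so there is a unique solution $\omega\in(0,1]$. Since $\omega^2|\gamma'|$ is bounded, $L\le C\Lambda/\omega\le C\Lambda^2/T_0$. Thus $\Lambda\to\infty$ whenever $L\to\infty$, whether the hard scale is fixed or grows.

Put $\hat u=u\,(1+\omega\ln\frac1x)$. The only condition on the ensemble is

$$
\big\langle M_0(\hat u)^2\big\rangle\le C_0\,f_0[u]^2<\infty. \tag{13}
$$

At fixed $\omega$ this is the finiteness of one moment. Because $\hat u$ is bounded, it holds uniformly in $\omega$ if the number of partons has a finite second moment.

**Theorem.** *Under these assumptions, as $\Lambda\to\infty$,*

$$
\frac1{\sigma_{eff}}=\int_\Delta G(\Delta)^2+O(\Lambda^{-1/2}),\qquad G=h(\Delta)^2+V(\Delta)+R(\Delta)-\epsilon, \tag{14}
$$

*where*

$$
h=\frac{H_0(\Delta)[u]}{f_0[u]},\qquad V=\frac{{\rm Var}\,M_\Delta(u)}{f_0[u]^2}\ge0,\qquad R(\Delta)=\int_0^\infty dt\,p(\Delta,t)\,e^{-2\gamma t}\,\frac{f_t[S(u,u)]}{f_0[u]^2}.
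$$

*The error constant depends only on $T_0$, $C_0$, $\Delta_m$, $n_f$ and $\hat\sigma$.*

The hard process enters $G$ only through $\omega$. One always has $R(0)=R$. With the prescription (5), $R(\Delta)=R$ for all $|\Delta|<\mu$, so in that range $G=h^2+V+r$.

### B. Proof

Below, $c$ and $C$ are positive constants independent of $\omega$, $T$ and $L$. Set $\ell=\ln(1/xx')$ and $\lambda=(t+t')/\omega$. The main step is to show that the evolved partonic cross section factorizes:

$$
K_{tt'}(\xi,\xi')=Z\,e^{\omega L+\gamma(2T-t-t')}\,u(\xi)\,u(\xi')\,(1+E),\qquad |E|\le C\Lambda^{-1/2}(1+\omega\ell)(1+\lambda)^4, \tag{15}
$$

with $Z$ independent of $\xi,\xi',t,t'$.

For $n=\omega+i\nu$ define

$$
X_{aa'}(\nu)=A_{aa'}(n)\frac{v_{a'}}{v_a}-\gamma\,\delta_{aa'},\qquad \tilde\sigma(n)=\int_1^\infty d\eta\,\eta^{-n-1}\hat\sigma(\eta),\qquad \bar\sigma_{aa'}(\nu)=\frac{\tilde\sigma_{aa'}(n)}{v_av_{a'}}.
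$$

The assumptions on $\hat\sigma$ give $|\bar\sigma|\le C/(1+|\nu|)$ and, entry by entry, $\bar\sigma(\nu)=\bar\sigma(0)(1+O(\nu))$.

Suppose first that $\lambda\le\Lambda/2$. Then $\tau=T-t$ and $\tau'=T-t'$ are both at least $T/2$. Mellin inversion gives

$$
Z(1+E)=\int\frac{d\nu}{2\pi}\,e^{i\nu(L-\ell)}\Big[e^{\tau X}\,\bar\sigma\,e^{\tau'X^{\mathsf T}}\Big]_{aa'}. \tag{16}
$$

*Step 1: decay away from the real axis.* In the maximum row sum norm,

$$\|e^{\tau X}\|\le\exp\Big\{\tau\max_a\Big[{\rm Re}\,X_{aa}+\sum_{a'\ne a}|X_{aa'}|\Big]\Big\}.$$

The rows of $X(0)$ sum to zero, so the square bracket equals

$$
-\big[A_{aa}(\omega)-{\rm Re}\,A_{aa}(n)\big]-\sum_{a'\ne a}\frac{v_{a'}}{v_a}\big[A_{aa'}(\omega)-|A_{aa'}(n)|\big].
$$

Each difference is non-negative, and can only decrease if the real emission kernel is replaced by a smaller non-negative one. We use

$$P_{q\to q}\ge\frac{C_F}{\bar z},\qquad P_{q\to g}\ge\frac{C_F}z,\qquad P_{g\to g}\ge C_A\Big(\frac1z+\frac1{\bar z}\Big).$$

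A term $1/z$ contributes at least $1/\omega-1/|n|$. Since $\bar z\le\ln(1/z)$, a term $1/\bar z$ contributes at least

$$\int_0^1dz\,z^\omega\,\frac{1-\cos(\nu\ln z)}{\ln(1/z)}=\frac12\ln\Big(1+\frac{\nu^2}{(1+\omega)^2}\Big).$$

Both kinds of term occur in every row. With $\nu=\omega\vartheta$ we obtain

$$
\|e^{\tau X}\|\le\exp\Big\{-\frac{c\tau}\omega\Big(1-\frac1{\sqrt{1+\vartheta^2}}\Big)\Big\}\Big(1+\frac{\nu^2}4\Big)^{-c\tau}. \tag{17}
$$

The integral (16) therefore converges absolutely. For any fixed $\vartheta_0>0$, the region $|\vartheta|>\vartheta_0$ contributes $O(e^{-c\Lambda})$.

*Step 2: the leading eigenvalue.* The matrix $\omega X(\omega\vartheta)$ is analytic in $(\omega,\vartheta)$ near the compact set $[0,1]\times\{0\}$. On that set, zero is a simple eigenvalue and all others have negative real part. For $\omega>0$ this is the Perron–Frobenius theorem, and at $\omega=0$ the other eigenvalues equal $-2C_A$. For $|\vartheta|\le\vartheta_0$, with $\vartheta_0$ small, we thus have uniformly

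$$
e^{\tau X}=e^{\tau\beta(\vartheta)/\omega}\,\Pi(\vartheta)+O(e^{-c\Lambda}),\qquad \beta=i\vartheta\,\omega^2\gamma'-\tfrac12\kappa\vartheta^2+O(\vartheta^3),
$$

where $\Pi$ is the spectral projector and $\kappa=\omega^3\gamma''$. Equation (17) implies ${\rm Re}\,\beta\le-c\vartheta^2$, so $c\le\kappa\le C$.

At $\vartheta=0$ we have $\Pi_{aa'}=\phi_{a'}$, where $\phi$ is the probability vector with $\phi X(0)=0$. By compactness $\phi_g\ge c$, and hence

$$\phi_q=\frac{\phi_g\,A_{gq}\,v_q}{\gamma-A_{qq}}\ge c\,\omega.$$

At $\omega=0$ the quark columns of $\Pi$ vanish for all $\vartheta$, because those of $\omega A$ do. Their $\vartheta$ derivatives are therefore $O(\omega)$. It follows that $\Pi_{aa'}(\vartheta)=\phi_{a'}(1+O(\vartheta))$ for every entry. This relative estimate is needed for the $W$, which couples only to quarks.

*Step 3: the Gaussian integral.* By the choice of $\omega$, the exponent in Eq. (16) is

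$$
i\vartheta\omega(L-\ell)+(2\Lambda-\lambda)\beta=-\Lambda\kappa\vartheta^2+O\big(\Lambda|\vartheta|^3+|\vartheta|(\omega\ell+\lambda)\big).
$$

Its real part is at most $-c\Lambda\vartheta^2$. We use $|e^\zeta-e^{\zeta'}|\le|\zeta-\zeta'|\max(|e^\zeta|,|e^{\zeta'}|)$ and integrate over $\vartheta$. This gives $|E|\le C\Lambda^{-1/2}(1+\omega\ell+\lambda)$, with

$$
Z=\frac{\sum_{aa'}\phi_a\,\bar\sigma_{aa'}(0)\,\phi_{a'}}{\sqrt{4\pi T\gamma''}}\ \ge\ c\,\omega^3\Lambda^{-1/2}\ \ge\ c\,\Lambda^{-7/2}.
$$

The last inequality uses $\omega\ge T_0/\Lambda$. It also shows that the terms $O(e^{-c\Lambda})$ are negligible.

If instead $\lambda>\Lambda/2$, we evolve the inequality $0\le\hat\sigma\le Ce^{\omega L}u\otimes u$ and get $0\le Z(1+E)\le C$. Then $|E|\le C\Lambda^{7/2}\le C\Lambda^{-1/2}\lambda^4$. This completes the proof of Eq. (15).

*Step 4: the cross section.* Insert Eq. (4) in Eq. (1). Each proton supplies either an initial pair, at $t=0$, or a pair produced by a splitting at $t$. The two pairs are contracted with two factors $K_{tt'}$.

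Let $\mathcal N=Ze^{\omega L+2\gamma T}$. Setting $E=0$ in both factors gives $\frac12\mathcal N^2f_0[u]^4\int_\Delta G^2$, with the integral in $R(\Delta)$ stopped at $T$. By Eq. (15), the error is at most $C\Lambda^{-1/2}\mathcal N^2J^2$, where

$$
J=D_0(0)[\hat u,\hat u]+\int_0^\infty dt\,\Big(1+\frac t\omega\Big)^8e^{-2\gamma t}f_t[S(\hat u,\hat u)]. \tag{18}
$$

The inequality $1+\omega\ln(1/z)\le4z^{-\omega/4}$ gives $\hat u_{a'}(zx)\le Cz^{3\omega/4}\hat u_a(x)$. Consequently

$$S(\hat u,\hat u)\le\frac C\omega\,\hat u^2,\qquad e^{t\mathcal P}\hat u^2\le Ce^{t\gamma(3\omega/2)}\,\hat u^2.$$

The function $\omega[2\gamma(\omega)-\gamma(3\omega/2)]$ is positive on $(0,1]$ and tends to $8C_A/3$ at zero, so it is at least $c$. The integral in Eq. (18) is therefore at most $Cf_0[\hat u^2]$, and its part with $t>T$ is at most $Ce^{-c\Lambda}f_0[\hat u^2]$.

Since $D_0(0)[\hat u,\hat u]+f_0[\hat u^2]=\langle M_0(\hat u)^2\rangle$, condition (13) gives $J\le Cf_0[u]^2$. It also gives $f_0[\hat u]\le\sqrt{C_0}\,f_0[u]$, so Eq. (15) yields

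$$\sigma_S=\mathcal Nf_0[u]^2\,\big(1+O(\Lambda^{-1/2})\big).$$

Dividing $2\sigma^D$ by $\sigma_S^2$ proves Eq. (14). ∎

The estimates hold for each term and each $\Delta$ separately. When the $\Delta$ dependence is given by explicit square integrable factors, one may therefore take $\Delta_m=\infty$.

### C. Size of the correlation terms

**Lower bound.** Take the prescription (5) and $\Delta_m\ge\mu$. Since $V\ge0$, every initial state satisfying (13) obeys

$$
\frac1{\sigma_{eff}}\ge\int_{|\Delta|<\mu}\frac{d^2\Delta}{(2\pi)^2}\,\big[h(\Delta)^2+r\big]^2-O(\Lambda^{-1/2}). \tag{19}
$$

Uncorrelated partons would give the integrand $h^4$, whereas $r>0$ for $\omega<1$.

The coefficient of $r$ in the inequality $G\ge h^2+r$ cannot be increased, whatever the rotationally symmetric transverse density of the proton. To see this, take $uud$ and $N-3$ gluons, all with $x=1/N$. Divide the plane into $N-3$ cells of equal probability, all but $o(N)$ of which have diameter $o(1)$. Place one gluon independently in each cell, with the conditional density. Place the quarks independently with the full density, and rotate the configuration at random.

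For each orientation, the mean of $M_\Delta(u)$ is the same and the variances of the individual partons add. Hence $V=o(1/N)$ uniformly for $|\Delta|\le\Delta_m$, while $r\sim y_g/N$. These states conserve momentum and flavor exactly.

**Comparison with the factorized input.** For a Poisson ensemble $V=\epsilon$. Let $\sigma^D_{fact}=\sigma_S^2/2\sigma_0$. The ratio computed numerically in [5] then has the asymptotic form

$$
\frac{\sigma^D}{\sigma^D_{fact}}-1\simeq\frac{4\sigma_0}{\sigma_0+\sigma_r}\,R+\frac{\sigma_0}{\sigma_r}\,R^2. \tag{20}
$$

Now let the input be arbitrary and give all terms one common transverse profile, as in [6] and in the case $\sigma_r=\sigma_0$ of [5]. Then

$$
\frac{\sigma^D}{\sigma^D_{fact}}\simeq\big[1+V(0)+r\big]^2\ge(1+r)^2. \tag{21}
$$

Thus, of the usual estimate $R=r+\epsilon$, the part $r$ is forced by evolution. The part $\epsilon$ is the Poisson variance of the assumed input.

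The distinction is clearest at $\omega=1$, where $u=x$ and $r=0$. Momentum conservation gives $V(0)=0$, so the correction in Eq. (21) vanishes. A factorized input would instead give $(1+f_0[x^2])^2-1$.

**Fixed hard scale.** Here $\omega\simeq(4C_AT/L)^{1/2}\to0$, and Eq. (10) gives $\omega S_a\to4C_av_a$. Equation (11) becomes $4C_Am_a-C_am_g=4C_av_a$, whose solution is

$$m_a=v_a^2+\frac{v_a}3.$$

That is, $m_a/v_a^2$ is $4/3$ for a gluon and $7/4$ for a quark. If the parton number has a finite second moment, with means $N_g$ for gluons and $N_q$ for quarks and antiquarks, then

$$
r\to\frac1{3N_g+\frac43N_q},\qquad \frac14\le\lim\frac rR\le\frac37. \tag{22}
$$

The limit is the same for $W^+W^+$, $W^-W^-$ and $b\bar bb\bar b$. It is nonzero even when all sum rules hold. For example, every three-quark input has $V(0)\to0$ and $r\to1/4$, so the ratio (21) tends to $25/16$ whatever the wave function.

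Factorized inputs with infinitely many soft partons can also be treated, using the transverse profiles of [5].

Suppose that $xf_0(a,x)$ is bounded and tends to $F_a$ as $x\to0$, with $F\ne0$. Condition (13) then holds. Moreover $f_0[\hat u^2]\le Cf_0[u^2]$, so the error in Eq. (20) is a relative one. We find

$$R\simeq\frac\omega2\,\frac{\sum_aF_am_a}{(\sum_aF_av_a)^2},$$

and the correction falls as $(\ln s)^{-1/2}$.

Suppose instead that $x^{1+\alpha}f_0(a,x)$ is bounded and tends to $F_a$, with $F\neq0$ and $0<\alpha<1$. Condition (13) fails for $\omega\le\alpha$, but a direct argument applies. Put $w^{(t)}=\int K_{t0}f_0$ and change the integration variable from $x'$ to $\eta$. Dominated convergence gives

$$
e^{-\alpha L}w^{(t)}\to x^\alpha\Big[e^{(T-t)A(\alpha)}\,\tilde\sigma(\alpha)\,e^{TA(\alpha)^{\mathsf T}}F\Big]_a,\qquad e^{-\alpha L}w^{(t)}\le Cx^\alpha.
$$

The term with one splitting is therefore asymptotic to a positive constant times $e^{2\alpha L}$. Integration over $0<\ln(1/x)<L$ gives $\sigma_S\propto Le^{\alpha L}$. The term with two splittings is $O(e^{2\omega'L})$ for any $\alpha/2<\omega'<\alpha$, because $\hat\sigma\le C\eta^{\omega'}$. The correction thus falls as $(\ln s)^{-2}$. In none of these three classes of input does it fall as a power of the energy.

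**An example.** At $\omega=1/2$ and $n_f=4$, Eqs. (10) and (11) can be evaluated by hand:

$$\gamma=6.162,\qquad v_q=0.566,\qquad (m_q,m_g)=(0.416,\,1.131),\qquad (y_q,y_g)=(0.095,\,0.131).$$

Take the Les Houches benchmark input at $\mu^2=2\ {\rm GeV}^2$ [18]. Its quark and gluon momentum fractions are $0.635$ and $0.365$, and the corresponding moments of $x^{1/2}$ are $1.988$ and $1.879$. Hence $R=0.075$ and $r=0.012$.

The table lists the limiting corrections to the uncorrelated cross section. The second row uses the dipole form factor $h=(1+\Delta^2/1.1\,{\rm GeV}^2)^{-2}$ [19].

| Transverse structure | Factorized input | Any input |
|---|---|---|
| Common profile, Eq. (21) | 16% | at least 2.4% |
| Eq. (5), with $\Delta_m=\mu$ | 41% | at least 5% |

For $W$ production with this input, $T\simeq0.25$, and $\omega=1/2$ corresponds to $\sqrt s\simeq40$ TeV. There $\Lambda$ is only about $0.5$. The table therefore gives the size of the limit and is not a controlled prediction at that energy.

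## V. Conclusions

We have obtained the high energy limit of the double parton cross section for arbitrary initial correlations, Eq. (14). The unknown two-body input enters only through a non-negative variance. With the leading logarithmic prescription, evolution adds a positive term $r$ that is fixed by one-body distributions, cannot be cancelled, and is optimal as a lower bound. For inputs with a finite second moment of the parton number, at fixed hard scale, at least a quarter of the correlation studied in [5] survives. The difference between $WW$ and $b\bar bb\bar b$ then disappears asymptotically.

These results concern leading order collinear evolution, without spin or color correlations, small $x$ resummation or saturation. A smooth splitting form factor is covered by Eq. (14), but it lowers the bound on $G$ by $R-R(\Delta)$. At LHC energies the error term, which contains the valence effects seen in [6], has not been shown to be small. There the rigorous statements are Eqs. (8) and (9), which we have not evaluated numerically.
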